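\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Optimal measurements for the one-way deficit of two qubit X states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\scriptsize MSC (2010): Primary: 81P40; Secondary: 30E20.}}

\begin{abstract}
We prove that for every two qubit X state the entropy after measurement has at most one interior minimum and one interior maximum as a function of the measurement angle. The bound is sharp and answers a question of Yurischev. It reduces the one-way information deficit of any X state to a comparison of two values, and gives an explicit necessary and sufficient condition for the transverse measurement to be optimal.
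\end{abstract}

\maketitle

\section{Introduction}

The one-way information deficit is a measure of quantum correlation of thermodynamic origin, closely related to the quantum discord \cite{OHHH,HHHO}. For a bipartite state $\rho$ measured on the second component, it is the smallest possible increase of entropy \cite{S2}:
\begin{equation}\label{e:def}
\Delta^\rightarrow(\rho)=\min_{\{\Pi_k\}}S\Big(\sum_k(I\otimes\Pi_k)\rho(I\otimes\Pi_k)\Big)-S(\rho),
\end{equation}
where $\{\Pi_k\}$ runs over von Neumann measurements and $S$ is the von Neumann entropy in bits.

Following \cite{Wang,Wang2}, Jing, Zhang and Wang \cite{JZW} reduced Eq.~(\ref{e:def}) for two qubit X states to the maximization of a function $G(\phi)$ on $[0,1]$, where $\phi$ is the cosine of the measurement angle. They treated some special regions of the parameters, in which the maximum is at an endpoint. Ye, Wang and Fei \cite{YWF} proposed a formula for all X states, based on the numerical observation that $G$ has at most one interior extremum (see also \cite{Y17}). Yurischev \cite{Y18} refuted that formula by finding numerically states with two interior extrema. He asked whether three or more can occur in the full five-parameter family. He also noted that a jump of the optimal angle between $\pi/2$ and an interior value appears in none of the computed phase diagrams, although nothing was known to exclude it \cite{Y19,Y20}.

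In this note we determine the shape of $G$ for all X states: it increases, then decreases, then increases, and any of the three stages may be absent. Thus a third extremum never occurs, and only two values of $\phi$ compete for the maximum. It also follows that the optimal angle can jump only at states for which the measurement of $\sigma_3$ is optimal.

The proof writes $G'$ as an integral transform of a function with at most two sign changes. The variation diminishing property that we use is classical \cite{K}, and bounding real zeros by means of boundary values on cuts is familiar from the theory of elliptic integrals \cite{P}. The main new step is the convolution formula (\ref{e:conv}), which handles complex singularities of the entropy.

\section{One-way information deficit for X states}

Up to local unitary transformations, a two qubit X state is
\begin{equation}\label{e:rho}
\rho=\frac14\Big(I\otimes I+r\,\sigma_3\otimes I+s\,I\otimes\sigma_3+\sum_{i=1}^3c_i\,\sigma_i\otimes\sigma_i\Big).
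\end{equation}
Its eigenvalues, which determine $S(\rho)$, are
\[
\tfrac14\Big(1-c_3\pm\sqrt{(r-s)^2+(c_1+c_2)^2}\Big),\qquad
\tfrac14\Big(1+c_3\pm\sqrt{(r+s)^2+(c_1-c_2)^2}\Big).
\]
Put $c=\max\{|c_1|,|c_2|\}$, $d=r^2+c^2$, $w=rc_3$, $\delta=c_3^2-c^2$, and
\begin{gather*}
p(x)=1+sx,\qquad D(x)=(r+c_3x)^2+c^2(1-x^2)=d+2wx+\delta x^2,\\
R=\sqrt D,\qquad \lambda=p-R,\qquad \mu=p+R,\qquad g=\lambda\ln\lambda+\mu\ln\mu,\\
Q=\lambda\mu=(s^2-\delta)x^2+2(s-w)x+1-d.
\end{gather*}

We recall the reduction of \cite{JZW}. After a measurement along the unit vector $(v_1,v_2,\phi)$, the four eigenvalues are
\[
\tfrac14\Big(1+\epsilon s\phi\pm\sqrt{(r+\epsilon c_3\phi)^2+c_1^2v_1^2+c_2^2v_2^2}\Big),\qquad\epsilon=\pm1.
\]
For fixed $\phi$ the entropy is least when $c_1^2v_1^2+c_2^2v_2^2$ takes its largest value $c^2(1-\phi^2)$. The eigenvalues are then $\lambda(\pm\phi)/4$ and $\mu(\pm\phi)/4$, and the entropy is $2-G(\phi)$, where
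\[
G(\phi)=\frac{g(\phi)+g(-\phi)}{4\ln2}.
\]
Hence $\Delta^\rightarrow(\rho)=2-S(\rho)-\max_{[0,1]}G$. Let $\phi_*$ be the largest number in $[0,1]$ such that $G$ is nondecreasing on $[0,\phi_*]$.

\begin{theorem}\label{t:main}
For every two qubit X state, either $G$ is constant, or there are $0\le\alpha\le\beta\le1$ such that $G$ is strictly increasing on $[0,\alpha]$, strictly decreasing on $[\alpha,\beta]$ and strictly increasing on $[\beta,1]$. In particular $G$ has at most two local extrema in $(0,1)$ unless it is constant, and
\begin{equation}\label{e:main}
\Delta^\rightarrow(\rho)=2-S(\rho)-\max\{G(\phi_*),G(1)\}.
\end{equation}
\end{theorem}

Call a real function $f$ on an interval \emph{of type $(+,-,+)$} if there are no $t_1<t_2<t_3$ with $f(t_1)<0$, $f(t_2)>0$ and $f(t_3)<0$. Equivalently, $f\le0$ on some subinterval, possibly empty, and $f\ge0$ outside it. We will show that $G'$ is of this type. The next lemma is a special case of the variation diminishing property \cite{K}; we include the short proof.

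\begin{lemma}\label{l:vd}
Let $f$ be of type $(+,-,+)$, and let $K(t)=\int_\Xi e^{\xi t}\omega(\xi)\,d\xi$ with $\omega>0$ on an open interval $\Xi$. Then $u\mapsto\int K(t-u)f(t)\,dt$ is of type $(+,-,+)$ on any interval where the integral converges absolutely.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\hat f(\xi)=\int e^{\xi t}f(t)\,dt$ converges absolutely for almost every $\xi\in\Xi$, hence on all of $\Xi$. We claim that $\hat f$ is of type $(+,-,+)$. Let $f\le0$ on the interval $E$ and $f\ge0$ outside $E$. If $E=\mathbb R$ or $E$ has no interior, then $\hat f$ has constant sign. Otherwise, given $\xi_1<\xi_2<\xi_3$, there are $A_1,A_3\ge0$ such that the convex function
\[
\chi(t)=A_1e^{(\xi_1-\xi_2)t}+A_3e^{(\xi_3-\xi_2)t}-1
\]
is $\le0$ on $E$ and $\ge0$ outside $E$. Indeed, one makes $\chi$ vanish at the finite endpoints of $E$, taking one coefficient to be zero if $E$ is a half-line. Integrating $e^{\xi_2t}\chi f\ge0$ gives $\hat f(\xi_2)\le A_1\hat f(\xi_1)+A_3\hat f(\xi_3)$, which proves the claim. Now apply the same argument to $\omega\hat f$, using
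\[
\int K(t-u)f(t)\,dt=\int_\Xi e^{-\xi u}\omega(\xi)\hat f(\xi)\,d\xi.\qedhere
\]
\end{proof}

We treat $s,d,w,\delta$ as independent real parameters. Call them \emph{admissible} if $|s|\le1$ and $0\le D\le p^2$ on $[-1,1]$; every X state gives admissible parameters. Call them \emph{generic} if all these inequalities are strict, the numbers $s$, $\delta$, $s^2-\delta$, $s-w$ are nonzero, and $Q$ has distinct roots. Replacing $(s,D)$ by $((1-\eta)s,(1-\eta)^2D+\eta^2/2)$ with small $\eta>0$ makes the inequalities strict. So generic parameters are dense among admissible ones.

We prove that $G'$ is of type $(+,-,+)$ on $(0,1)$ for generic parameters, in three cases, and then pass to the limit.

\medskip
(i) Suppose $\delta-2sw+s^2d\ge0$. We have
\begin{equation}\label{e:psi}
g=2p\ln p+p\,\psi(D/p^2),\qquad \psi(q)=\sum_{n\ge1}\frac{q^n}{n(2n-1)},
\end{equation}
and $\psi$ is increasing and convex on $[0,1]$. In the variable $y=x/p(x)$,
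\[
D/p^2=d(1-sy)^2+2wy(1-sy)+\delta y^2
\]
is convex by our assumption. Therefore $\psi(D/p^2)=\Psi(y)$ with $\Psi$ convex, and its perspective $p\,\Psi(x/p)$ is convex in $x$. So $G$ is even and convex, hence nondecreasing on $[0,1]$. This argument applies to all admissible parameters.

\medskip
In the two remaining cases $s^2D(-1/s)=\delta-2sw+s^2d<0$. We first collect the facts common to both.

The polynomial $D$ now has two distinct real zeros. Let $J$ be the component of $\{x\in\mathbb R:D(x)>0\}$ containing $[-1,1]$. If $\delta<0$, then $J$ is bounded, and we put $\ell_2=\infty$. If $\delta>0$, the reflection $x\mapsto-x$, which does not change $G$, lets us assume that the zeros are $-\ell_2<-\ell_1<-1$. Then $J=(-\ell_1,\infty)$ and $-\ell_2<-1/s<-\ell_1$, so $s>0$. For either sign of $\delta$,
\[
p>0\ \text{ on }\overline J,\qquad p<0\ \text{ on }(-\infty,-\ell_2].
\]

Continue $R$ analytically from $J$ to the simply connected domain $\Omega=(\mathbb C\setminus\mathbb R)\cup J$. We claim that $\mu$ has no zero in $\Omega$ and no zero boundary value. On $\overline J$ we have $\mu>0$, and where $D<0$ the boundary values of $R$ are nonzero and purely imaginary. It remains to check nonreal points and the ray $(-\infty,-\ell_2]$.
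\begin{itemize}
\item If $\delta>0$, then $R=\sqrt\delta\sqrt{x+\ell_1}\sqrt{x+\ell_2}$, so $\Im\mu$ has the sign of $\Im x$. On $(-\infty,-\ell_2]$ we have $R=-|R|$ and $\mu<0$, with $\arg\mu=-\pi$ when the ray is approached from below.
\item If $\delta<0$, then $\Re R>0$ in $\Omega$. A nonreal zero of $\mu$ would be a root of $Q$, with real part $(w-s)/(s^2-\delta)$. At such a point
\[
\Re p=\frac{sw-\delta}{s^2-\delta}=\frac{-\delta}{s^2-\delta}\,p(-w/\delta)>0,
\]
because $-w/\delta$ is the midpoint of $J$. Then $\Re\mu>0$, a contradiction.
\end{itemize}
Thus $\ln\mu$ is analytic in $\Omega$, the function $\lambda=Q/\mu$ vanishes at the roots of $Q$, and
\begin{equation}\label{e:g}
g=\lambda\ln Q+2R\ln\mu .
\end{equation}

For $z$ in the upper half-plane $\mathbb H$, let $\sqrt z$ lie in the first quadrant. Define
\[
\mathcal G(z)=g(\sqrt z)+g(-\sqrt z)
\]
by analytic continuation from $(0,1)$, so that $\mathcal G(\phi^2)=4\ln2\cdot G(\phi)$. It is enough to show that $\mathcal G'$ is of type $(+,-,+)$ on $(0,1)$. Values at real $z$ will mean boundary values from $\mathbb H$, continued along the real axis. Since $s^2\ne\delta$, the ratio $\mu(x)/x$ has a nonzero limit at infinity in each half-plane. Hence $\mathcal G(z)=O(|z|^{1/2}\ln|z|)$ for large $z$.

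For real $z$ put
\[
T(z)=\begin{cases}|R(-\sqrt z)|,& z\ge\ell_2^2,\\ 0,&\text{otherwise.}\end{cases}
\]
The imaginary part of $\lambda\ln|Q|+2R\ln\mu$ vanishes on $J$. It also vanishes where $D<0$, since there $\Re R=0$ and $|\mu|^2=Q$. On the lower side of $(-\infty,-\ell_2]$ it equals $2\pi|R|$. So Eq.~(\ref{e:g}) gives
\begin{equation}\label{e:im}
\Im\mathcal G(z)=2\pi T(z)+\sum_{\pm}\Re\lambda(\pm\sqrt z)\,\arg Q(\pm\sqrt z),\qquad z>0.
\end{equation}
For $z\le0$, $\mathcal G(z)$ is real. Indeed, $Q$ has no root on the imaginary axis because $s\ne w$, and $g(-iy)=\overline{g(iy)}$.

Both remaining cases are governed by the function
\[
m_\epsilon(z)=\Re\lambda(\epsilon\sqrt z)-T(z),\qquad z\in\mathbb R,\quad\epsilon=\pm1.
\]

\begin{lemma}\label{l:sign}
Let $x_0\ge0$, and suppose that $Q(\epsilon x)>0$ for all $x>x_0$. On $(x_0^2,\infty)$ the function $m_\epsilon$ is first $\ge0$ and then $\le0$. On $(-\infty,0)$ it is first $\le0$ and then $\ge0$. Any of these pieces may be empty.
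\end{lemma}

\begin{proof}
Let $z=x^2$ with $x>x_0$. Note that $\lambda(\epsilon x)=Q(\epsilon x)/\mu(\epsilon x)>0$ when $\epsilon x\in J$.

Suppose $\delta<0$ or $\epsilon=-1$. As long as $\epsilon x\in J$, we have $T=0$ and $m_\epsilon>0$. After $\epsilon x$ leaves $J$, we have $m_\epsilon=p(\epsilon x)$. This is an affine function of $x$ that is positive at $x=0$, so once negative it stays negative.

Suppose $\delta>0$ and $\epsilon=1$. Then $m_1>0$ for $x\le\ell_2$, while for $x>\ell_2$
\[
m_1=1+sx-\sqrt\delta\,\Big(\sqrt{(x+\ell_1)(x+\ell_2)}+\sqrt{(x-\ell_1)(x-\ell_2)}\Big).
\]
By the arithmetic-geometric mean inequality, the expression in the large parentheses is at most $2x$ and its derivative is at least $2$. So on this range $m_1$ is positive if $s\ge2\sqrt\delta$, and decreasing if $s<2\sqrt\delta$.

Finally, for $z=-y^2$ with $y\ge0$ we have $m_\epsilon=1-\Re R(iy)$, which equals $1-\sqrt d>0$ at $y=0$. If $R(iy)=1+it$ with $t$ real, squaring gives $t=wy$ and $(w^2-\delta)y^2=1-d$. So $m_\epsilon$ has at most one zero on $(-\infty,0)$.
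\end{proof}

(ii) Suppose $D(-1/s)<0$ and the roots of $Q$ are real. They lie outside $[-1,1]$. Then $\mathcal G$ is analytic in $\mathbb H$, continuous up to the real axis, and real on $(-\infty,1]$. By Schwarz reflection and Cauchy's formula,
\[
\mathcal G'(u)=\int_1^\infty\frac{N(z)\,dz}{(z-u)^2},\qquad N=\frac1\pi\Im\mathcal G,\quad 0<u<1.
\]
Let $n_\pm$ be the number of roots of $Q$ between $0$ and $\pm\sqrt z$. Then $\arg Q(\pm\sqrt z)=-\pi n_\pm$, and Eq.~(\ref{e:im}) becomes
\[
N(z)=2T(z)-\sum_\pm n_\pm\Re\lambda(\pm\sqrt z).
\]

If $n_+\le1$ and $n_-\le1$, then $N\ge0$. To see this, note that $n_\pm=1$ means $Q<0$, and hence $D>0$, at the point $\pm\sqrt z$. This point lies either in $J$, where $\lambda=Q/\mu<0$, or in $(-\infty,-\ell_2)$, where $\lambda=p+T<T$.

Consequently $N\ge0$ everywhere if the roots have opposite signs. Otherwise both roots have the same sign $\epsilon$; let $x_0$ be the larger of their absolute values. Then $N\ge0$ for $z<x_0^2$ and $N=-2m_\epsilon$ for $z>x_0^2$. By Lemma \ref{l:sign}, $N$ is of type $(+,-,+)$. Since $t^{-2}=\int_{-\infty}^0|\xi|e^{\xi t}d\xi$ for $t>0$, Lemma \ref{l:vd} shows that $\mathcal G'$ is of the same type.

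\medskip
(iii) Suppose $D(-1/s)<0$ and the roots of $Q$ are not real. Then $Q>0$ on $\mathbb R$, and Eq.~(\ref{e:im}) gives $\Im\mathcal G=2\pi T$ on the whole real axis. Exactly one root lies in the first or third open quadrant. Write it as $\epsilon\sqrt{z_1}$ with $z_1=a+ib\in\mathbb H$, and put $L(z)=\lambda(\epsilon\sqrt z)$. Then $L(z_1)=0$, and $z_1$ is the only singularity of $\mathcal G$ in $\mathbb H$.

We unwind this logarithmic singularity by the substitution
\[
z=a-b\cot t,\qquad\text{that is,}\qquad e^{2it}=\frac{z-z_1}{z-\bar z_1}.
\]
It maps $\{\Im t>0\}$ onto $\mathbb H\setminus\{z_1\}$, and $(0,\pi)$ increasingly onto $\mathbb R$. The difference $\ln Q(\epsilon\sqrt z)-2it$ is an analytic function of $z\in\mathbb H$. So by Eq.~(\ref{e:g}),
\[
\Gamma(t):=\mathcal G(z(t))=2itL+B,
\]
where $B$, like $L$, is analytic in $z\in\mathbb H$. As functions of $t$, both $L$ and $B$ have period $\pi$. When $\Im t\to\infty$, $L$ tends to $0$ and $B$ stays bounded.

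Fix $t_0\in(0,\pi)$ with $0<z(t_0)<1$. Let $\kappa(t)=t\cot t$, so that $\kappa'(t)=\cot t-t\csc^2t$, and consider
\begin{align*}
F(t)&=\Gamma(t)\csc^2(t-t_0)+2iL\,\kappa'(t-t_0)\\
&=(B+2it_0L)\csc^2(t-t_0)+2iL\cot(t-t_0).
\end{align*}
By the second expression, $F$ has period $\pi$ and tends to $0$ as $\Im t\to\infty$. Hence its integral over a horizontal period in the upper half-plane is zero, and the same holds for $L$.

Move these contours down to $(0,\pi)$, passing above $t_0$ along a small semicircle in the case of $F$. This is legitimate because $|z|=O(1/|\sin t|)$ near $t=0$ and $t=\pi$, so that the growth $O(|z|^{1/2}\ln|z|)$ is integrable there. Near $t_0$, the function $\Gamma$ is analytic and real on the real axis, and $\kappa'(t-t_0)$ is regular. So the imaginary part of the integral of $F$ over the semicircle tends to $-\pi\Gamma'(t_0)$. We obtain
\begin{gather}
\frac\pi2\Gamma'(t_0)=\int_0^\pi\Big(\pi T\csc^2(t-t_0)+\Re L\cdot\kappa'(t-t_0)\Big)dt,\label{e:pre}\\
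\int_0^\pi\Re L\,dt=0.\label{e:mean}
\end{gather}

Let $t_2\in(0,\pi]$ correspond to $z=\ell_2^2$, with $t_2=\pi$ if $\ell_2=\infty$. On $(0,\pi)$ the function $T$ vanishes for $t<t_2$, and $t_0<t_2$. Define $h$ on the interval $\mathcal I=(t_2-\pi,\pi)$ by
\[
h(t)=\begin{cases}T(z(t)),& t_2-\pi<t<0,\\ m_\epsilon(z(t)),&0<t<\pi.\end{cases}
\]
Using $\pi\csc^2t=\kappa'(t-\pi)-\kappa'(t)$, we can rewrite Eqs.~(\ref{e:pre}) and (\ref{e:mean}) as
\[
\frac\pi2\Gamma'(t_0)=\int_{\mathcal I}h(t)\,\kappa'(t-t_0)\,dt,\qquad\int_{\mathcal I}h(t)\,dt=0.
\]
Note that $|t-t_0|<\pi$ on the closure of $\mathcal I$. The primitive $M(t)=\int_{t_2-\pi}^th$ vanishes at both ends of $\mathcal I$, so integration by parts gives
\begin{equation}\label{e:conv}
\frac\pi2\Gamma'(t_0)=\int_{\mathcal I}K(t-t_0)M(t)\,dt,\qquad K=-\kappa''.
\end{equation}

The partial fraction expansion of the cotangent shows that for $|t|<\pi$
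\[
K(t)=\sum_{n\ge1}\Big(\frac{2\pi n}{(\pi n-t)^3}+\frac{2\pi n}{(\pi n+t)^3}\Big)
=\int_{-\infty}^\infty\frac{\pi\xi^2}{4\sinh^2(\pi\xi/2)}\,e^{\xi t}\,d\xi .
\]
So $K$ has the form required in Lemma \ref{l:vd}.

By Lemma \ref{l:sign} with $x_0=0$, the interval $\mathcal I$ splits into four consecutive pieces, possibly empty, on which $h\ge0$, $h\le0$, $h\ge0$ and $h\le0$. Since $M$ vanishes at both ends, $M\ge0$ on the first and last pieces. On the two middle pieces $M$ first falls and then rises. Therefore $M$ is of type $(+,-,+)$. By Eq.~(\ref{e:conv}) and Lemma \ref{l:vd}, so is $\Gamma'(t_0)$ on the interval where $0<z(t_0)<1$. As $dz/dt>0$, so is $\mathcal G'$ on $(0,1)$.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take any admissible parameters. If $Q\equiv0$, then $g=2p\ln(2p)$ is analytic and convex on $(-1,1)$, and the assertion is clear. Otherwise $Q$ has at most one zero in $(-1,1)$, necessarily a double one. Away from it, $g$ is analytic by Eq.~(\ref{e:psi}), and $g'$ depends continuously on the parameters. At the double zero, $\lambda$ vanishes to second order and $\mu>0$, so $g$ is $C^1$ there and $g''\to-\infty$.

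Thus $G'$ is continuous on $(0,1)$. Except at one point at most, it is the pointwise limit of the derivatives belonging to generic parameters. By cases (i)--(iii), $G'$ is of type $(+,-,+)$. This gives $\alpha$ and $\beta$ with weak monotonicity on the three intervals.

If $G$ is analytic on $(0,1)$, it is either constant or constant on no subinterval. If it has a singular point in $(0,1)$, then $G''\to-\infty$ from both sides, and again $G$ is constant on no subinterval. So the monotonicity is strict unless $G$ is constant. Eq.~(\ref{e:main}) follows.
\end{proof}

\section{Maximum value of $G$}

If $c=0$, the state is diagonal and its deficit is zero, so assume $c\ne0$. Let $\rho_{ii}$ be the diagonal entries of $\rho$ in the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$. The values at the endpoints are
\[
G(0)=\frac12\sum_\pm(1\pm\sqrt d)\log_2(1\pm\sqrt d),\qquad G(1)=2+\sum_{i=1}^4\rho_{ii}\log_2\rho_{ii}.
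\]
As in \cite{YWF,Y19}, we use the endpoint derivatives $H_0=\ln2\cdot G''(0)$ and $H_1=4\ln2\cdot G'(1)$. Direct differentiation gives
\begin{align}
H_0&=\frac{s^2-2sw+w^2/d}{1-d}+\frac{\delta d-w^2}{d^{3/2}}\artanh\sqrt d,\label{e:H0}\\
H_1&=s\ln\frac{\rho_{11}\rho_{33}}{\rho_{22}\rho_{44}}+\frac{\delta+w}{r+c_3}\ln\frac{\rho_{11}}{\rho_{33}}+\frac{\delta-w}{r-c_3}\ln\frac{\rho_{22}}{\rho_{44}}.\label{e:H1}
\end{align}
When Eq.~(\ref{e:H1}) is undefined, $H_1$ means the limit of $4\ln2\cdot G'(\phi)$ as $\phi\to1$. When $d=1$, we set $H_0=-\infty$.

We claim that $H_0\le0$ excludes an interior local maximum, unless $G$ is constant. If $Q\equiv0$, then $G$ is convex. If $Q\not\equiv0$ and $H_0<0$, then $G'<0$ just to the right of $0$, and Theorem \ref{t:main} applies. This includes $d=1$, where $Q$ has a double zero at $0$.

Now let $H_0=0$, and suppose that $G'(\phi_1)>0>G'(\phi_2)$ at points $0<\phi_1<\phi_2<1$, which we may take to be nonsingular. Replace $p(x)$ and $D(x)$ by $p(\theta x)$ and $D(\theta x)-\eta x^2$, with $\theta<1$ close to $1$ and then $\eta>0$ small. Since $D>0$ on $(-1,1)$, the new parameters are admissible. The signs of $G'$ at $\phi_1$ and $\phi_2$ are unchanged, while Eq.~(\ref{e:H0}) now gives $H_0<0$. So the new $G'$ is not of type $(+,-,+)$. This contradicts the proof of Theorem \ref{t:main}, which covers all admissible parameters, and the claim follows.

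If $H_0>0$ and $H_1<0$, Theorem \ref{t:main} shows that $G$ increases up to $\phi_*\in(0,1)$ and decreases afterwards. Finally, the condition of case (i) reads $(c_3-rs)^2\ge c^2(1-s^2)$. Table \ref{tab} collects these results; rows (b)--(d) cover all states with $c\neq0$.

\begin{table}[h]
\caption{The maximum of $G$ on $[0,1]$.}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l||l|}\hline
Case & Conditions & Interior local maxima & Maximum\\ \hline
(a) & $(c_3-rs)^2\ge c^2(1-s^2)$ & none, unless $G$ is constant & $G(1)$\\ \hline
(b) & $H_0\le0$ & none, unless $G$ is constant & $\max\{G(0),G(1)\}$\\ \hline
(c) & $H_0>0$, $H_1<0$ & exactly one & $G(\phi_*)$\\ \hline
(d) & $H_0>0$, $H_1\ge0$ & at most one & $\max\{G(\phi_*),G(1)\}$\\ \hline
\end{tabular}
\end{table}

Rows (a) and (b) are closed formulas. In rows (c) and (d), $\phi_*$ is the first point of $(0,1)$ at which $G'$ changes sign, or $1$ if there is no such point. We do not have a closed expression for it.

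\begin{remark}
The transverse measurement $\phi=0$ is optimal \emph{if and only if}
\[
H_0\le0\quad\text{and}\quad G(0)\ge G(1).
\]
Both conditions are clearly necessary, and row (b) shows that they suffice. Moreover, the formula of \cite{YWF}, although false in general, is valid in rows (b) and (c) and can fail only in row (d).

Row (a) contains cases (i), (ii) and the first line of case (iv) in the table of \cite{JZW}. The second line of that case needs the criterion above as an extra hypothesis. For example, when $r=c_1=c_2=c_3=0$ and $s<0$, the maximum is $G(1)$ and not $G(0)$.
\end{remark}

\begin{remark}
On the open set of X states for which $\phi=1$ is not optimal, Theorem \ref{t:main} shows that $\phi_*$ is the only maximizer of $G$. Since $G$ is jointly continuous in $\phi$ and the state, $\phi_*$ is continuous on this set. So along any continuous path of X states, the optimal angle can jump only at a state for which the measurement of $\sigma_3$ is optimal. In particular, the first-order boundary between the angle $\pi/2$ and an interior angle, left open in \cite{Y19,Y20}, does not exist. Nor is there one between two interior angles.
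\end{remark}

\begin{remark}
The bound of two extrema is attained. This was found numerically in \cite{Y18}, and here is an exact example from the family studied there. Take
\[
r=s=\tfrac13,\qquad c_3=-\tfrac13,\qquad c_1=c_2=c=\sqrt{32/75}.
\]
The eigenvalues of $\rho$ are $\frac13\pm\frac c2$, $\frac13$ and $0$, so $\rho$ is a state. We have $\sqrt d=11/15$ and
\[
H_0=\frac{2125}{4719}-\frac{1536}{6655}\ln\frac{13}2>0.45-0.231\cdot1.9>0.
\]
Next, $G(1)=2-\log_23$, and the inequality $G(0)>G(1)$ is equivalent to $4\cdot13^{13}>10^{15}$, which holds. Finally, $Q(1)>0$, $Q(-1)=0$ and $Q'(-1)=2(\frac49-c^2)>0$. So $\lambda(-\phi)$ vanishes to first order at $\phi=1$, and $G'(\phi)\to+\infty$ there.

Hence $G$ rises from $G(0)$, falls below $G(1)$, and rises again. It has exactly two interior extrema, and its global maximum is the interior one.
\end{remark}

\end{document}
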